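\documentclass[11pt]{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\usepackage[hidelinks]{hyperref}

\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Skyscraper Sheaves, Hilbert Schemes, and Catalan Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Johnson's theorem that, for a point $p$ of a smooth
complex projective surface $S$, the tautological class $\OO_p^{[n]}$ on the
Hilbert scheme $S^{[n]}$ has top Chern number $(-1)^nC_n$, where $C_n$ is a
Catalan number. We replace $\OO_p$ by $\OO_p^{\oplus m}$ and show that the
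number for $(n+1,m)$ is an explicit multiple of the number for $(n,m+1)$. The
proof uses only Fogarty's theorem and textbook intersection theory.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Chern Numbers of Tautological Sheaves}
Let $S$ be a connected smooth projective complex surface, and write $S^{[n]}$
for the Hilbert scheme of its subschemes of length $n$. By Fogarty's theorem
\cite{fogarty}, $S^{[n]}$ is a smooth irreducible projective variety of
dimension $2n$. Every class $F\in K_0(S)$ determines a \emph{tautological
class} $F^{[n]}\in K_0(S^{[n]})$ (see Section \ref{sec:taut}). Guided by strange
duality, Johnson \cite{johnson} conjectured a relation between the top Chern
numbers of these classes and the Euler characteristics of line bundles on
$S^{[n]}$, and proved the following formula suggested by that conjecture.

\begin{thm}[\cite{johnson}, Theorem 6.1] \label{thm:cat}
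For every surface $S$, every point $p\in S$, and every $n\ge0$, we have
\[
\int_{S^{[n]}}c_{2n}\left(\OO_p^{[n]}\right)=(-1)^nC_n,
\qquad\text{where } C_n=\frac{(2n)!}{n!\,(n+1)!}.
\]
\end{thm}

This paper gives a simpler proof. The idea is to compute all of the numbers
\begin{equation} \label{eq:def}
a_n(m):=\int_{S^{[n]}}c_{2n}\left((\OO_p^{\oplus m})^{[n]}\right)
=\int_{S^{[n]}}c\left(\OO_p^{[n]}\right)^m,\qquad m\ge1,
\end{equation}
in a single induction.

In Section \ref{sec:prelim}, we recall from Ellingsrud, G\"ottsche, and Lehn
\cite{egl} how to add a point to a subscheme, and we prove the three facts about
this construction that we need. In Section \ref{sec:proof}, we use them to write
$a_{n+1}(m)$ in terms of an integral over $S^{[n]}$ of a product of $m+1$ total
Chern classes, one of which is weighted by degree. By symmetry the weight can be
replaced by its average, which is a constant. This gives
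\[
a_{n+1}(m)=-\frac{m\,(2n+m+1)}{(n+1)(m+1)}\;a_n(m+1),
\]
and Theorem \ref{thm:cat} follows.

\subsection{Earlier Work}
Johnson's proof rests on the Heisenberg algebra of Nakajima and Grojnowski and
on Lehn's formulas \cite{lehn} for derivatives of its generators and for Chern
classes of tautological sheaves. These lead to a sum over increasing binary
trees, which is evaluated with the weighted Cayley formula by an argument of
Zaimi. Theorem \ref{thm:cat} also follows by combining the universality theorem
of \cite{egl} with Theorem 1 of Marian, Oprea, and Pandharipande \cite{mop},
which is proved using stable bundles on K3 surfaces. Johnson's conjecture itself
was proved by G\"ottsche and Mellit \cite{gm}. We use none of these results.

The shortest earlier route that we know is contained in the work of Li, Liu, and
Shi \cite{lls} on blowup formulas. Setting $k=0$ in their Propositions 4.1 and
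4.2 gives the quadratic equation for the Catalan series (see their equation
(5.2)). That argument identifies the space of nested subschemes differing at $p$
with a projectivization of the expected dimension in two ways, over $S^{[n]}$
and over $S^{[n+1]}$. It then compares two pushforward formulas and proves a
multiplicativity statement. We need only one projectivization, which we take as
a definition, and we do not need to know its dimension. Our recursion has just
two terms, so no generating series appear.

The closest methods to ours are those of \cite{egl}, where the passage from
$S^{[n+1]}$ to $S^{[n]}\times S$ is used to prove universality, and of Yuan
\cite{yuan}. Yuan carries out this induction explicitly for the structure sheaf
of a plane cubic, and combines the result with \cite{mop} to find all the
universal series in rank zero. For $S=\PP^2$, our Lemma \ref{lem:pullback} is
essentially the first formula of \cite[Proposition 3.1]{yuan}, and weights are
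also collected into a total degree in \cite[Section 4.1]{yuan}. Averaging over
interchangeable indices is familiar from proofs of ballot theorems, as in
\cite{hk}. Our contribution is the observation that this averaging makes the
induction of \cite{egl} close up on the numbers \eqref{eq:def}.

\section{Preliminaries} \label{sec:prelim}

We take Chern classes in rational cohomology, and the \emph{degree} of a class
means half of its cohomological degree.

\subsection{Tautological Sheaves} \label{sec:taut}
Fix $n\ge 0$. Let $\ZZ_n\subset S^{[n]}\times S$ be the universal subscheme,
$\II$ its ideal sheaf, and $\pr_1,\pr_2$ the two projections. For a vector
bundle $F$ on $S$ one sets
\[
F^{[n]}:=\pr_{1*}(\OO_{\ZZ_n}\otimes\pr_2^*F).
\]
As in \cite{johnson}, this is extended additively to $K_0(S)$, so that
$\OO_p^{[n]}$ is defined through a locally free resolution of $\OO_p$. Since
$\ZZ_n$ is finite over $S^{[n]}$, the same formula holds for all $F\in K_0(S)$
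when its operations are read in $K$-theory.

The scheme $\ZZ_n$ is finite and flat over the smooth variety $S^{[n]}$, so it
is Cohen--Macaulay of codimension two (or empty, if $n=0$). By the
Auslander--Buchsbaum formula there is a resolution
\[
0\rightarrow A\rightarrow B\rightarrow \II\rightarrow 0
\]
by vector bundles, say of ranks $r$ and $r+1$. Thus $\OO_{\ZZ_n}=1+A-B$ in
$K$-theory. As $\pr_2^*\OO_p$ is the structure sheaf of $S^{[n]}\times\{p\}$, we
obtain
\begin{equation} \label{eq:restrict}
c\left(\OO_p^{[n]}\right)=c(A-B)\big|_{S^{[n]}\times\{p\}}.
\end{equation}

\subsection{Adding a Point} \label{sec:add}
Let $P=\PP(\II)$ be the scheme of rank one quotients of $\II$. It comes with a
projection $\sigma=(\phi,\rho):P\rightarrow S^{[n]}\times S$ and a universal
quotient line bundle $\sigma^*\II\rightarrow L$. We put
\[
\ell=c_1(L),\qquad \eta=\rho^*[p].
\]

A point of $P$ over $(Z,x)$ is a surjection $I_Z\rightarrow\OO_x$ up to scale,
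and its kernel is the ideal of a subscheme of length $n+1$. To see this in
families, let $j:P\rightarrow P\times S$ be the graph of $\rho$, and let
$\JJ=(\phi\times\id)^*\II$ be the ideal of the family classified by $\phi$.
Since $j^*\JJ=\sigma^*\II$, there is a surjection $\JJ\rightarrow j_*L$. Its
kernel $\JJ'$ fits into an exact sequence
\begin{equation} \label{eq:ses}
0\rightarrow j_*L\rightarrow\OO_{P\times S}/\JJ'
\rightarrow\OO_{P\times S}/\JJ\rightarrow0.
\end{equation}
The outer terms are flat over $P$ with fibers of lengths $1$ and $n$. Hence the
middle term defines a morphism $\psi:P\rightarrow S^{[n+1]}$.

Let $\pi:\PP(B)\rightarrow S^{[n]}\times S$ be the bundle of rank one quotients
of $B$. Then $P\subset\PP(B)$ is the zero scheme of the composition
$\pi^*A\rightarrow\pi^*B\rightarrow\OO(1)$, and $L=\OO(1)|_P$. We write $[P]$
for the localized top Chern class of this section of $\pi^*A^*\otimes\OO(1)$,
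and $\int_P$ for evaluation on $[P]$. By \cite[Proposition 14.1]{fulton}, $[P]$
is a cycle class of dimension $2n+2$ on $P$, its image in $\PP(B)$ is
$c_r(\pi^*A^*\otimes\OO(1))$, and it restricts to the usual fundamental class on
any open subset of $P$ of pure dimension $2n+2$.

The following facts are from \cite[Sections 1--3]{egl}. We include their proofs.

\begin{prop} \label{prop:facts}
With the notation above:
\begin{enumerate}
\item $\psi_*[P]=(n+1)\,[S^{[n+1]}]$.
\item For $F\in K_0(S)$, we have
$\psi^*F^{[n+1]}=\phi^*F^{[n]}+L\cdot\rho^*F$ in the Grothendieck group of
vector bundles on $P$.
\item For $\alpha\in H^*(S^{[n]},\mathbb Q)$ and $k\ge0$, we have
\[
\int_P\phi^*\alpha\cdot\eta\cdot(-\ell)^k
=\int_{S^{[n]}}\alpha\cdot c_k\left(\OO_p^{[n]}\right).
\]
\end{enumerate}
\end{prop}

\begin{proof}
For (1), since $S^{[n+1]}$ is irreducible of dimension $2n+2$, it is enough to
work over the open set $U$ of reduced subschemes. The map $\sigma$ is an
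isomorphism away from $\ZZ_n$, and it identifies $\psi^{-1}(U)$ with the open
set of pairs $(Z,x)$ such that $Z$ is reduced and $x\notin Z$. There $[P]$ is
the fundamental class, and $\psi(Z,x)=Z\cup\{x\}$ has degree $n+1$.

For (2), we may assume that $F$ is a vector bundle. Tensor \eqref{eq:ses} with
the pullback of $F$ and push forward to $P$. All supports are finite over the
base, so pushing forward is exact and commutes with base change. The three terms
become $L\otimes\rho^*F$, $\psi^*F^{[n+1]}$, and $\phi^*F^{[n]}$.

For (3), let $h=c_1(\OO(1))$. By the definition of Segre classes,
$\pi_*h^{r+i}=c_i(-B^*)$ for $i\ge -r$. Hence
\[
\sigma_*\left(\ell^k\cap[P]\right)
=\pi_*\sum_{i=0}^r\pi^*c_i(A^*)\,h^{r-i+k}
=c_k(A^*-B^*)=(-1)^kc_k(A-B).
\]
Multiply by $(-1)^k\pr_1^*\alpha\cdot\pr_2^*[p]$, integrate, and apply
\eqref{eq:restrict}.
\end{proof}

\section{Top Chern classes for skyscraper sheaves} \label{sec:proof}

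We now prove the following formula, whose case $m=1$ is Theorem \ref{thm:cat}.

\begin{thm} \label{thm:ballot}
For all $n\ge0$ and $m\ge1$, we have
\[
a_n(m)=(-1)^n\,\frac{m\,(2n+m-1)!}{n!\,(n+m)!}.
\]
\end{thm}

Write $\gamma_n=c(\OO_p^{[n]})$, so that $a_n(m)=\int_{S^{[n]}}\gamma_n^m$. We
first record how this integrand changes when a point is added.

\begin{lem} \label{lem:pullback}
On $P$ we have
\[
\psi^*\gamma_{n+1}^m
=\phi^*\gamma_n^m\cdot\Big(1-m\,\eta\sum_{k\ge0}(k+1)(-\ell)^k\Big).
\]
\end{lem}

\begin{proof}
By Proposition \ref{prop:facts} (2), we have
$\psi^*\gamma_{n+1}=\phi^*\gamma_n\cdot c(G)$, where $G$ is the $K$-theory class
$L\cdot\rho^*\OO_p$. Since $\ch(\OO_p)=[p]$, we have $\ch(G)=\eta\,e^{\ell}$,
with $\eta$ of degree two. Therefore
\[
\log c(G)=\sum_{i\ge1}(-1)^{i-1}(i-1)!\,\ch_i(G)
=-\eta\sum_{k\ge0}(k+1)(-\ell)^k.
\]
Now multiply by $m$ and exponentiate, using $\eta^2=0$.
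\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ballot}]
We integrate Lemma \ref{lem:pullback} over $P$. The term $\int_P\phi^*\gamma_n^m$
is zero, because $S^{[n]}$ has no nonzero classes of degree $2n+2$. Writing
$c_k=c_k(\OO_p^{[n]})$, we obtain from parts (1) and (3) of Proposition
\ref{prop:facts} that
\begin{align*}
(n+1)\,a_{n+1}(m)
&=-m\int_{S^{[n]}}\gamma_n^m\sum_{k\ge0}(k+1)\,c_k\\
&=-m\sum_{k_0+\dots+k_m=2n}(k_0+1)\int_{S^{[n]}}c_{k_0}c_{k_1}\cdots c_{k_m}.
\end{align*}
The last integral is symmetric in $k_0,\dots,k_m$. Hence the sum is unchanged if
we replace $k_0+1$ by the average of $k_0+1,\dots,k_m+1$, which is the constant
$\frac{2n+m+1}{m+1}$. With this constant taken out, the sum is
$\int_{S^{[n]}}\gamma_n^{m+1}$. We conclude that
\begin{equation} \label{eq:rec}
a_{n+1}(m)=-\frac{m\,(2n+m+1)}{(n+1)(m+1)}\;a_n(m+1).
\end{equation}

Since $S^{[0]}$ is a point, $a_0(m)=1$, which is the claim for $n=0$. If the
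claim holds for $n$ and all $m\ge1$, then \eqref{eq:rec} gives
\begin{align*}
a_{n+1}(m)
&=-\frac{m\,(2n+m+1)}{(n+1)(m+1)}\cdot
(-1)^n\,\frac{(m+1)\,(2n+m)!}{n!\,(n+m+1)!}\\
&=(-1)^{n+1}\,\frac{m\,(2n+m+1)!}{(n+1)!\,(n+m+1)!},
\end{align*}
which is the claim for $n+1$.
\end{proof}

\begin{remark}
The recursion shows why the parameter $m$ is needed even for Theorem
\ref{thm:cat}: each step trades one point of the subscheme for one more copy of
$\OO_p$. For example,
\[
a_3(1)=-a_2(2)=\tfrac53\,a_1(3)=-5\,a_0(4)=-5.
\]
\end{remark}

\end{document}
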